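\documentclass[a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,a4wide,enumitem,hyperref}

\newcommand{\prob}{\mathbb{P}}
\newcommand{\expec}{\mathbb{E}}
\newcommand{\ind}[1]{\mathbf{1}_{\{#1\}}}
\newcommand{\me}{\mathrm{e}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\ent}{\mathsf{h}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\setenumerate{label={\normalfont(\roman*)}}
\numberwithin{equation}{section}
\allowdisplaybreaks

\title{Counting triangulated surfaces of unrestricted genus}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We estimate the number of simplicial complexes with $N$ triangles that are closed connected surfaces, with no restriction on the genus or the number of vertices. The number of orientable ones is $(3N/\me)^{N/2}\exp(-(3+o(1))(N\log N/2)^{2/3})$, where the second factor is the probability that a random gluing of $N$ triangles is a simplicial complex. We find the exponent explicitly up to an error $O(N^{2/3-1/250})$, both with and without the requirement of orientability. We also show that a uniformly chosen triangulated surface has $n\sim(27N^2/(4\log N))^{1/3}$ vertices, whereas a random gluing has only about $\log N$. Its degrees are asymptotically Gaussian, with mean $(1+o(1))\sqrt{2n\log n}$ and variance $n$.
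\end{abstract}

\section{Introduction}
A \emph{triangulated surface} is a finite simplicial complex homeomorphic to a closed connected surface. How many triangulated surfaces with $N$ triangles are there, and what does a typical one look like? For the sphere, the enumeration goes back to Tutte~\cite{tutte}, and there are analogues for several classes of triangulations of a fixed surface~\cite{zgao,fang}. These numbers grow exponentially in $N$. If the topology is free to vary, then the growth is superexponential and almost all of the count comes from surfaces of very large genus.

The usual model in that situation takes $N$ triangles and glues their sides in uniformly random pairs. It was studied by Brooks and Makover~\cite{bm}, Pippenger and Schleich~\cite{ps}, and Dunfield and Thurston~\cite{dt}. An oriented random gluing has about $\log N$ vertices~\cite{ps}, and its rescaled degrees have a Poisson--Dirichlet limit~\cite{gamburd,cp,bcp}. Triangulations of genus proportional to $N$ were treated by Budzinski and Louf~\cite{bl}. All of these models allow loops and multiple edges. This makes a great difference, because a simplicial complex with $N$ triangles and no boundary needs at least $\sqrt{3N}$ vertices. Results on typical gluings therefore say nothing about simplicial ones.

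Much less is known about simplicial complexes when the genus grows. Sulanke and Lutz~\cite{sl} listed all triangulated surfaces with at most twelve vertices, and Kr\"uger and Mecke~\cite{km} estimated the dependence of the count on the genus numerically. Dotterrer, Guth and Kahle~\cite{dgk} obtained upper bounds for given numbers of faces and vertices by counting sequences of gluings. To our knowledge, neither the order of the logarithm of the probability that a random gluing is simplicial, nor the order of the number of vertices of a typical triangulated surface, has been determined.

In this paper we determine both, with the constants and with a power saving in the error. The corresponding question for graphs asks for the probability that the configuration model~\cite{bollobas} is simple, and it is usually answered by switching pairs of edges~\cite{mckay,mw}. In a gluing, such a switching typically merges or splits vertices, and the number of vertices is exactly what we have to control. We therefore assemble the surface one vertex at a time, as in the explorations of~\cite{ps,bcp}, and estimate the proportion of choices at each step that would create a double edge. For the upper bound the vertices are taken in a random order, following the entropy method of Radhakrishnan~\cite{radha} and Linial and Luria~\cite{ll}. For the lower bound we count the outcomes of a random greedy construction, a strategy also used for designs~\cite{keevash}.

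\paragraph{Notation.}
Throughout, $N$ is even and large, $L=3N$ and $\delta=1/250$. Logarithms are natural, and the constants in $O(\cdot)$ are absolute. We write $d_u$ for the degree of a vertex $u$, $u\sim v$ for adjacency, and $(x)_r=x(x-1)\cdots(x-r+1)$. An event holds with high probability if its probability tends to one as $N\to\infty$.

\subsection{Gluings of triangles}\label{sec:model}
Fix $N$ disjoint oriented triangles, with $L$ sides in total. A \emph{gluing} divides the sides into pairs and identifies the two sides of each pair in one of the two possible ways. We treat two models together, indexed by $\beta\in\{1,2\}$. For $\beta=1$ every identification has to reverse the direction of the sides, so that the resulting surface is oriented. For $\beta=2$ there is no restriction. The set $\cG$ of gluings has size
\begin{equation}
|\cG|=\beta^{L/2}(L-1)!!.
\end{equation}
A gluing is \emph{simplicial} if its graph has no loops, no multiple edges and minimum degree at least three. This is equivalent to its being a simplicial complex.

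Let $t_2(N)$ be the number of isomorphism classes of triangulated surfaces with $N$ triangles, and let $t_1(N)$ count the orientable ones. A triangulated surface has at most $6N$ automorphisms. Hence the number of gluings in $\cG$ that represent any one of the $t_\beta(N)$ classes lies in
\begin{equation}\label{eq:iso}
\big[(3\beta)^NN!/(6N),\ 2(3\beta)^NN!\big].
\end{equation}

In a \emph{partial gluing} only some of the sides are paired, and the others are \emph{free}. The result is a compact surface whose boundary consists of disjoint cycles of free sides. We call the vertices on the boundary \emph{fans}, and the other vertices \emph{interior}. If there are $R$ free sides, then there are $R$ fans. Two distinct fans \emph{conflict} if they have a common interior neighbour.

A \emph{directed fan} is a fan together with a direction of travel along the boundary. For $\beta=1$ we allow only the direction given by the orientation. A directed fan has an \emph{in-side} and an \emph{out-side}, and each free side is the in-side of exactly $\beta$ directed fans. Let $(C_1,\dots,C_k)$ be a list of directed fans whose $2k$ in- and out-sides are distinct. To \emph{close} the list is to glue the out-side of $C_j$ to the in-side of $C_{j+1}$, for all $j$ modulo $k$, in such a way that $C_j$ is identified with $C_{j+1}$. This combines the $k$ fans into one interior vertex.

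\subsection{Outline}
The results are stated in Section~\ref{sec:results}. Section~\ref{sec:est} contains the estimates for random gluings, and for the closing of a single vertex, on which the proofs rely. Theorem~\ref{thm:count} is proved in Section~\ref{sec:count} and Theorem~\ref{thm:vertices} in Section~\ref{sec:vertices}. Section~\ref{sec:conc} lists some remaining questions.

\section{Main results}\label{sec:results}
Let $\theta$ be the unique solution in $[1,\infty)$ of $\theta^{-1}\me^{3\theta^2}=\beta^3L^2/(2\pi^{3/2})$, and put
\begin{equation}\label{eq:par}
a=\Big(\frac{\theta^2L}{4}\Big)^{1/3},\qquad \kappa=\sqrt{\frac La}=\frac{2a}{\theta},\qquad \nu=\frac{2\sqrt\pi}{\beta}\int_0^\theta \me^{t^2}\dd t .
\end{equation}
The equation for $\theta$ is equivalent to $\sqrt\pi\,\theta\me^{\theta^2}=2\beta a^2$. For both values of $\beta$,
\begin{equation}\label{eq:asy}
\theta^2\sim\frac23\log N,\qquad a^2\sim\Big(\frac{N\log N}{2}\Big)^{2/3},\qquad \nu\sim\frac{2a^2}{\theta^2}=\frac{\kappa^2}{2}\sim\Big(\frac{27N^2}{4\log N}\Big)^{1/3}.
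\end{equation}

\subsection{Number of triangulated surfaces}
\begin{theorem}[Number of triangulated surfaces]\label{thm:count}
Let $\beta\in\{1,2\}$. A uniformly random gluing in $\cG$ is simplicial with probability
\begin{equation}\label{eq:main}
\exp\big(\nu-3a^2+O(N^{2/3-\delta})\big)=\exp\Big(-(3+o(1))\Big(\frac{N\log N}{2}\Big)^{2/3}\Big).
\end{equation}
The same estimate holds for the probability that it is simplicial and connected, and
\begin{equation}\label{eq:t}
t_\beta(N)=\Big(\frac{3\beta N}{\me}\Big)^{N/2}\exp\big(\nu-3a^2+O(N^{2/3-\delta})\big).
\end{equation}
\end{theorem}

\emph{Precision.}
The error in~\eqref{eq:main} is smaller than $a^2$ and $\nu$ by a power of $N$. The theorem thus determines the logarithm of the probability to all orders in $1/\log N$. It is not an asymptotic equivalent for $t_\beta(N)$, and we have not optimized $\delta$.

\medskip
\emph{Comparison with the configuration model.}
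The following heuristic explains the exponent, but plays no part in the proofs. For $n$ a power of $N$, a gluing has $n$ vertices with probability roughly $\me^{-n\log n}$. The $d$-regular configuration model is simple with probability roughly $\me^{-d^2/4}$~\cite{mw}, and here $d=L/n$. The sum $n\log n+L^2/(4n^2)$ is smallest when $d^2\approx2n\log n$, and its value there is about $3a^2$.

\subsection{Vertices, genus and degrees}
\begin{theorem}[A typical triangulated surface]\label{thm:vertices}
Let $\beta\in\{1,2\}$. Choose one of the $t_\beta(N)$ isomorphism classes uniformly at random, and let $n$ be its number of vertices. With high probability,
\begin{equation}\label{eq:n}
n=\nu+O(N^{2/3-\delta/2})=(1+o(1))\Big(\frac{27N^2}{4\log N}\Big)^{1/3}.
\end{equation}
Moreover, for every fixed $x\in\mathbb R$,
\begin{equation}\label{eq:gauss}
\frac1n\,\#\big\{u: d_u\le 2a+x\sqrt n\big\}\longrightarrow\frac1{\sqrt{2\pi}}\int_{-\infty}^x\me^{-t^2/2}\dd t\qquad\text{in probability.}
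\end{equation}
\end{theorem}

\emph{Genus.}
By Euler's formula, an orientable triangulated surface has genus $N/4+1-n/2$. The typical genus is therefore $N/4-\nu/2+O(N^{2/3-\delta/2})$. In terms of the number of vertices, it is asymptotic to $n^{3/2}\sqrt{(\log n)/72}$.

\medskip
\emph{Comparison with random gluings.}
In a random gluing, a few vertices of degree proportional to $N$ carry most of the edges. Conditioning on being simplicial makes the graph nearly regular: by~\eqref{eq:gauss}, all but $o(n)$ vertices have degree $(1+o(1))2a=(1+o(1))\sqrt{2n\log n}$.

\section{Gluing estimates}\label{sec:est}
We first record some integrals. Define
\begin{equation}
\psi(y)=\max(2\theta y-y^2,0),\qquad \mu(\dd y)=\frac{\me^{\psi(y)}}{\beta y}\ind{1\le y\le2\theta}\,\dd y .
\end{equation}

\begin{lemma}\label{lem:int}
Up to additive errors of size at most $N^{o(1)}$, the integrals $\int\dd\mu$, $\int y\,\dd\mu$ and $\int y^2\dd\mu$ equal $\nu$, $2a^2/\theta$ and $2a^2$, respectively. If $|f|$ and the Lipschitz constant of $f$ are $O(\theta^2)$ on $[1,2\theta]$, then for all $\kappa'\ge1$,
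\begin{equation}\label{eq:riemann}
\sum_{\kappa'\le k\le2\theta\kappa'}\frac{\me^{\psi(k/\kappa')}}{\beta k}f(k/\kappa')=\int f\,\dd\mu+O\big(N^{2/3+o(1)}/\kappa'\big).
\end{equation}
\end{lemma}
\begin{proof}
We have $\int_{\mathbb R}\me^{2\theta y-y^2}\dd y=\sqrt\pi\me^{\theta^2}=2\beta a^2/\theta$, and this Gaussian has mean $\theta$. Differentiation in $\theta$ also shows that $\int_0^\infty(\me^{2\theta y}-\me^{-2\theta y})\me^{-y^2}\dd y/y=2\sqrt\pi\int_0^\theta\me^{t^2}\dd t$. Restricting these integrals to $[1,2\theta]$ and dropping the term $\me^{-2\theta y}$ changes them by $O(\theta\me^{2\theta})=N^{o(1)}$. Finally,~\eqref{eq:riemann} is a Riemann sum with mesh $1/\kappa'$, for a function whose supremum and total variation are at most $\theta^{O(1)}\me^{\theta^2}=N^{2/3+o(1)}$.
\end{proof}

\subsection{Properties that survive the conditioning}
We need some properties of a uniform gluing whose failure is much less likely than~\eqref{eq:main}. For a set $U$ of vertices, let $\vol(U)=\sum_{u\in U}d_u$, and let $e(U)$ be the number of sides with both ends in $U$. Thus $e(U)$ is twice the number of edges inside $U$.

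Call an end of an edge \emph{marked} if the other end of that edge is at a vertex of $U$. There are $\vol(U)$ marked ends. If a vertex carries marked ends, then these divide the cyclic sequence of corners around it into \emph{gaps}. Put $K=\lceil N^{0.025}\rceil$, and let $Y(U)$ be the number of gaps, at all vertices, that consist of at most $K$ corners. A gluing is \emph{typical} if
\begin{enumerate}[label={\normalfont(T\arabic*)}]
\item it has at most $N^{0.7}$ vertices;
\item $|e(U)-\vol(U)^2/L|\le L^{0.9}$ for all $U$;
\item $Y(U)\le20K(\vol(U)^2/L+L^{0.9})$ for all $U$.
\end{enumerate}

\begin{lemma}\label{lem:typ}
A uniform gluing is typical with probability at least $1-\exp(-N^{0.69})$.
\end{lemma}
\begin{proof}
For (T1) and (T2) we use a first moment computation of the kind behind the entropy inequalities for random regular graphs~\cite{bs}. A set $U$ of vertices is the same as a colouring of the corners with $0$ and $1$ in which identified corners have equal colours. Given any colouring, choose a uniform corner, and let $\xi=(\xi_1,\xi_2,\xi_3)$ list the colours of its triangle in cyclic order, starting from that corner. Put $p_{ij}=\prob(\xi_1=i,\xi_2=j)$, and note that $p_{01}=p_{10}$. Write $\ent$ for entropy.

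A uniform gluing respects the colouring with probability at most
\[
\frac{(Lp_{00}-1)!!\,(Lp_{11}-1)!!\,(Lp_{01})!}{(L-1)!!}\le L^{O(1)}\exp\big(-\tfrac L2\ent(\xi_1,\xi_2)\big).
\]
For $\beta=2$ we used here that $(2j-1)!!\,2^{-j}\le j!$. There are $L^{O(1)}$ possible laws of $\xi$. Each arises from at most $L^{O(1)}\me^{N\ent(\xi)}$ colourings, by the multinomial bound and the fact that averaging over rotations does not decrease entropy. Also,
\[
\ent(\xi)\le\ent(\xi_1,\xi_2)+\ent(\xi_3\mid\xi_2)=2\ent(\xi_1,\xi_2)-\ent(\xi_1).
\]
So the expected number of sets $U$ with a given law of $\xi$ is at most $L^{O(1)}\me^{-NI/2}$, where $I=2\ent(\xi_1)-\ent(\xi_1,\xi_2)$ is the mutual information of $\xi_1$ and $\xi_2$. Pinsker's inequality gives $I\ge2(e(U)/L-\vol(U)^2/L^2)^2$. Hence (T2) fails with probability at most $L^{O(1)}\exp(-NL^{-0.2})$. Summing over all laws, we also find that the number $n$ of vertices satisfies
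\begin{equation}\label{eq:2n}
\expec\,2^{n}\le L^{O(1)} .
\end{equation}
Thus (T1) fails with probability at most $L^{O(1)}2^{-N^{0.7}}$.

For (T3), put $v=\vol(U)$. As $Y(U)\le v$, we may assume that $v\le L/4$. At most $e(U)$ gaps lie at vertices of $U$. At most $e(U)$ gaps consist of a single corner, because the side opposite such a corner has both ends in $U$. Let $Y'$ be the number of remaining gaps counted by $Y(U)$.

Let $\Pi$ be the partial gluing that retains only the edges meeting $U$. Fix a possible pair $(\Pi,U)$, and condition the gluing to extend $\Pi$. The free sides of $\Pi$, of which there are at least $L/2$, are then glued uniformly. A fan of $\Pi$ either carries a marked end or is a single corner. Each gap counted by $Y'$ leaves one of the at most $v$ marked fans through one of its two free sides. Start from such a side and walk around the vertex, revealing the partner of each side that is crossed. Call a partner exceptional if it is incident with a marked fan, or lies in a triangle already met by the walk. Until an exceptional partner appears, the walk enters only unmarked corners, and leaves them through unrevealed sides. During the first $K$ steps at most $2v+6K$ sides are exceptional. Therefore
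\[
\expec[Y'\mid\Pi]\le2v\cdot\frac{K(2v+6K)}{L/2-2K}\le\frac{12Kv^2}{L}+9K^2 .
\]
Changing two of the pairs of free sides affects four edge ends, and so changes $Y'$ by at most $4$. Reveal the pairs one at a time. Any two outcomes of one step can be coupled so that the final gluings differ in at most two pairs, as in~\cite{wormald}. By Azuma's inequality, $Y'$ exceeds its conditional mean by $L^{0.9}$ with probability at most $\exp(-L^{0.8}/16)$.

The probabilities of extending $\Pi$, summed over all pairs $(\Pi,U)$, add up to $\expec\,2^n$. By~\eqref{eq:2n}, outside an event of probability $L^{O(1)}\exp(-L^{0.8}/16)$ we have $Y(U)\le2e(U)+12Kv^2/L+9K^2+L^{0.9}$ for all $U$ with $v\le L/4$. Together with (T2), this gives (T3).
\end{proof}

\subsection{Closing one vertex}
A partial gluing is \emph{tidy} if its graph, free sides included, has no loops or multiple edges, and every glued edge has an interior endpoint. For a list $(C_1,\dots,C_k)$ of directed fans, let $A_j$ be the fan that follows $C_j$ on the boundary and $B_j$ the fan that precedes it. The list is \emph{admissible} if
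\begin{enumerate}[label={\normalfont(\alph*)}]
\item any two of $C_1,\dots,C_k$ are on different boundary cycles, or at distance at least $5$ along the same one;
\item no two of $C_1,\dots,C_k$ conflict;
\item $A_j$ and $B_{j+1}$ do not conflict, for all $j$ modulo $k$.
\end{enumerate}
For an interior vertex $z$, let $f_z$ be the number of fans adjacent to $z$, and put $P=\sum_zf_z(f_z-1)$. The next lemma is proved by replacing one entry of the list at a time. As in switching estimates of edge probabilities~\cite{mckay,ghss}, the invalid replacements are bounded by the number of paths of length two from a vertex.

\begin{lemma}\label{lem:close}
Consider a tidy partial gluing with $R$ fans. Suppose that $\sum_{z\sim C}(f_z-1)\le D$ for every fan $C$, where the sum is over interior vertices. Let $k\ge3$ and $\eta\le1/10$ satisfy $3k(D+9)\le\eta R$.
\begin{enumerate}
\item Closing an admissible list gives a tidy partial gluing. The $C_j$ become one interior vertex, $A_j$ and $B_{j+1}$ merge into one fan for each $j$, and the other fans are unchanged.
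\item In a uniform admissible list, a given entry takes a given value with probability at least $(1-2\eta)/(\beta R)$. Two given entries take given values with probability at most $((1-\eta)\beta R)^{-2}$.
\item The number $Z$ of admissible lists satisfies
\[
\log Z\ge k\log(\beta R)-(1+O(\eta))\frac{k^2P}{2R^2}-O\Big(\frac{k^2+kD}{R}\Big).
\]
\end{enumerate}
\end{lemma}
\begin{proof}
(i) All boundary cycles have length at least $3$, so by (a) the $3k$ fans $A_j,B_j,C_j$ are distinct. Let $u$ be the new vertex, and let $F_j$ be the union of $A_j$ and $B_{j+1}$. The $k$ new glued edges join $u$ to the distinct vertices $F_j$. By (b) and (c), no old interior vertex is joined twice to $u$ or to some $F_j$.

It remains to check that the new boundary cycles have length at least $3$. They are made of the arcs left over when the $C_j$ and their sides are deleted from the old cycles. An arc between two different entries has length at least $3$, by (a). If $C_j$ is the only entry on its cycle, then its arc has length at least $1$ and joins $F_j$ to $F_{j-1}$. A cycle made entirely of arcs of this second kind passes through all $k$ of the $F_j$.

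(ii) For $j\le k$, call $(C_1,\dots,C_j)$ admissible if it satisfies the constraints involving only the first $j$ positions, and choose such a partial list uniformly. Each fan conflicts with at most $D$ others. The maps sending a directed fan to its underlying fan, to the following fan and to the preceding fan are all $\beta$-to-one. So a value in one position excludes at most $\beta(9+D)$ values in another, and at most $\beta D$ more if the positions are consecutive. In total, at most $\beta(k(9+D)+2D)\le\eta\beta R$ values of one entry are excluded by the others.

Given the other entries, each entry is therefore uniform on at least $(1-\eta)\beta R$ values. It takes a given value with conditional probability at most $1/((1-\eta)\beta R)$, which proves the bound for two entries. The same bound shows that a given value is excluded by the other entries with probability at most $\eta/(1-\eta)\le2\eta$. If it is not excluded, it is taken with probability at least $1/(\beta R)$.

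(iii) Let $Z_j$ count the admissible partial lists of length $j$. The sums $\sum_{z\sim C}(f_z-1)$ add up to $P$ over all fans $C$. Hence an entry of a uniform partial list conflicts on average with at most $P/((1-\eta)R)$ fans, and
\[
\frac{Z_{j+1}}{Z_j}\ge\beta R\Big(1-\frac{9j+2D}{R}-\frac{jP}{(1-\eta)R^2}\Big).
\]
Since $P\le RD$, the subtracted terms add up to at most $\eta$. Take logarithms and sum over $j<k$.
\end{proof}

\section{Proof of Theorem~\ref{thm:count}}\label{sec:count}
\subsection{Upper bound}
We prove a weighted upper bound, which will also give Theorem~\ref{thm:vertices}.

\begin{lemma}\label{lem:upper}
Uniformly over all $1$-Lipschitz functions $g:[0,\infty)\to[-1,1]$,
\[
\frac1{|\cG|}\sum_{T}\exp\Big(\sum_{u}g(d_u/\kappa)\Big)\le\exp\Big(\int\me^g\,\dd\mu-3a^2+O(N^{2/3-\delta})\Big),
\]
where $T$ ranges over the typical simplicial gluings and $u$ over the vertices of $T$.
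\end{lemma}

To prepare for the proof, fix a simplicial gluing $T$ and give its vertices independent uniform labels $s_u\in[0,1]$. We rebuild $T$ by treating the vertices in decreasing order of their labels. Let $S_u=\{z:s_z>s_u\}$, let $\Pi_u$ be the partial gluing that retains the edges meeting $S_u$, and let $k_u$ be the number of neighbours of $u$ outside $S_u$. Given $s_u=s$, the variable $k_u$ is binomial with parameters $d_u$ and $s$.

Call $u$ \emph{active} if $k_u\ge1$. In that case the corners at $u$ form $k_u$ fans of $\Pi_u$, and the missing edges at $u$ are restored by closing a list of these fans. There are $\beta k_u$ such lists, according to the first entry and the direction, and we choose one uniformly. The sequence of chosen lists is the \emph{transcript}. It has $L/2$ entries in total, and it determines $T$.

Just before the $t$th entry, call a side \emph{used} if it is an in- or out-side of an earlier entry. Since $T$ has no loops, exactly $2(t-1)$ sides are used, and the $t$th entry is one of the $\beta(L-2t+2)$ directed fans whose in-side is not used. Such a directed fan is \emph{blocked} if it conflicts with an earlier entry of the current list. Since $T$ has no multiple edges, the $t$th entry is not blocked. Let $h_t$ be the proportion of these directed fans that are blocked, and put $H=\sum_th_t$. We write $\expec_T$ for expectation over the labels and the lists.

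\begin{lemma}\label{lem:kraft}
For every bounded measurable function $\phi(s,k)$,
\[
\sum_{T\text{ simplicial}}\exp\Big(\expec_T\Big[H+\sum_{u\text{ active}}\phi(s_u,k_u)\Big]\Big)\le L\,|\cG|\exp\Big(\int_0^1\sum_{k=1}^L\frac{\me^{\phi(s,k)}}{\beta k}\,\dd s\Big).
\]
\end{lemma}
\begin{proof}
Fix the lengths $k_1,\dots,k_m$ of the lists. The first $t-1$ entries determine $h_t$, and leave at most $\beta(L-2t+2)\me^{-h_t}$ possibilities for the next entry. By induction, the sum of $\me^H$ over all transcripts with these lengths is at most $\beta^{L/2}L!!\le L|\cG|$.

A transcript of $T$ specifies the $m$ active vertices and their order. Their labels have joint density $1$, and given all labels, the specified lists are chosen with probability at most $\prod_i(\beta k_i)^{-1}$. So the transcript contributes at most
\[
\me^H\int_{1>s_1>\dots>s_m>0}\ \prod_{i=1}^m\frac{\me^{\phi(s_i,k_i)}}{\beta k_i}\,\dd s_1\cdots\dd s_m
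\]
to $\expec_T\exp(H+\sum_{u\text{ active}}\phi(s_u,k_u))$. Sum this over the transcripts with given lengths, then over the lengths, and then over $m$. The ordering of the $s_i$ produces the factor $1/m!$ of the exponential series. Jensen's inequality completes the proof.
\end{proof}

We next bound $\expec_TH$ from below. At each vertex $w$, the neighbours have $\beta$ permitted cyclic orders, namely those in which the directed fans at $w$ run from in-side to out-side. Given a vertex set $W$, a \emph{wedge} is a tuple $(u,z,w,\omega)$ in which $u,z\in W$, $u\sim z\sim w$, $w\ne u$, and $\omega$ is a permitted order at $w$. Let $z_1,z_2,\dots$ be the successive predecessors of $z$ in $\omega$. For an integer $0\le J\le K$, the wedge is \emph{$J$-clean} if
\begin{enumerate}[label={\normalfont(C\arabic*)}]
\item $d_w\ge J+2$;
\item $u\notin\{z_1,\dots,z_{J+1}\}$;
\item none of $z_1,\dots,z_J$ is a neighbour of $u$ lying in $W$.
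\end{enumerate}

\begin{lemma}\label{lem:wedge}
If $T$ is typical and simplicial, then for all $W$ and $J$,
\[
\expec_TH\ge\frac1{\beta L}\sum_{J\text{-clean wedges}}\Big[\frac{d_u}2\Big(\frac12-\frac1{J+3}-3L^{-0.05}\Big)-(J+4)\log L\Big]-1 .
\]
\end{lemma}
\begin{proof}
Fix $u\in W$ and condition on $s_u=s$. For a $J$-clean wedge starting at $u$, let $\mathcal A$ be the event that $z\in S_u$, that $w\notin S_u$, and that at least one of $z_1,\dots,z_{J+1}$ is not in $S_u$. These $J+3$ vertices are distinct and differ from $u$. Hence
\[
\prob(\mathcal A)=s(1-s)\big(1-(1-s)^{J+1}\big),\qquad\expec[k_u-1\mid\mathcal A]\ge sd_u-J-4 .
\]

On $\mathcal A$, the edge $wz$ belongs to a fan of $\Pi_u$ at $w$, which we direct according to $\omega$. Its in-side lies along the edge $wz_j$, where $j\le J+1$ is minimal with $z_j\notin S_u$. By (C2), this side is not used anywhere in the list of $u$. So the directed fan is blocked at every entry of this list that comes after the fan containing the edge $uz$. Given the labels, if $u$ is active then the expected number of such entries is $(k_u-1)/2$.

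Different wedges starting at $u$ give different directed fans. Indeed, two wedges giving the same directed fan have the same $w$ and $\omega$, and their vertices $z\ne z'$ are both adjacent to that fan. If $z'$ comes before $z$, then $z'\in\{z_1,\dots,z_J\}$, contrary to (C3).

Let $R_u$ be the number of free sides of $\Pi_u$, so that each blocked directed fan adds at least $1/(\beta R_u)$ to $h_t$. The mean of $R_u$ is at most $s^2L+2d_u$, and the label of a vertex $v$ affects $R_u$ by at most $2d_v$. By (T1) and simplicity, all degrees are at most $N^{0.7}$, so $\sum_vd_v^2\le LN^{0.7}$. By the bounded differences inequality, $R_u\le s^2L+2L^{0.9}$ except with probability $\exp(-L^{0.09})$. These exceptional events cost $o(1)$ in total. Apart from this, each clean wedge contributes at least
\[
\frac1{2\beta L}\int_0^1\frac{s(1-s)(1-(1-s)^{J+1})(sd_u-J-4)}{s^2+2L^{-0.1}}\,\dd s
\]
to $\expec_TH$. The lemma follows from $\int_0^1(1-s)(1-(1-s)^{J+1})\dd s=\frac12-\frac1{J+3}$ and the bounds $\int_0^1\frac{2L^{-0.1}}{s^2+2L^{-0.1}}\dd s\le3L^{-0.05}$ and $\int_0^1\frac{s}{s^2+2L^{-0.1}}\dd s\le\log L$.
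\end{proof}

Put $\Delta=N^{1/3+0.01}$, and call a vertex a \emph{hub} if its degree exceeds $\Delta$. Let $pL$ be the sum of the degrees of the hubs, and let $QL$ be the sum of $d_u^2$ over all other vertices.

\begin{lemma}\label{lem:H}
Let $T$ be typical and simplicial. If $p\ge N^{-0.005}$, then $\expec_TH\ge3a^2$. For every value of $p$, we have $\expec_TH\ge Q^2/4-O(N^{2/3-0.005})$.
\end{lemma}
\begin{proof}
For the first claim, let $W$ be the set of hubs and $J=0$. Given adjacent $u,z\in W$, every neighbour $w$ of $z$ other than $u$ and the two vertices opposite the edge $uz$ gives $\beta$ clean wedges. By Lemma~\ref{lem:wedge} and (T2),
\[
\expec_TH\ge\frac{e(W)\Delta^2}{14L}-1\ge\frac{p^2\Delta^2}{15}\ge\frac{N^{2/3+0.01}}{15}\ge3a^2 .
\]

For the second claim, let $W$ be the set of non-hubs and $J=K$. There are at most $\beta\Delta L$ wedges. By (T1), $O(KN^{0.7}\Delta)$ of them violate (C1). The number violating (C2) is $O(KL)$.

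To deal with (C3), fix a permitted order at each vertex; $\beta$ such choices cover all wedges. Let $r(z,w)\le\Delta$ be the number of $u$ for which the wedge satisfies (C1) but violates (C3). Select each $u\in W$ independently with probability $q=L^{-0.05}/\Delta$, and let $U$ be the set of vertices of $W$ that have a selected neighbour. If one of the $r(z,w)$ vertices is selected, then the gap at $w$ that ends at the edge $wz$ has at most $K$ corners. This has probability at least $q\,r(z,w)/2$.

On the other hand, $\vol(U)$ is at most a sum of independent variables with values in $[0,\Delta^2]$ and with total mean at most $q\Delta L$. Taking expectations in (T3) gives
\[
\frac q2\sum_{z,w}r(z,w)\le\expec\,Y(U)\le20K\big(q^2\Delta^2L+q\Delta^3+L^{0.9}\big)=O(KL^{0.9}).
\]
So $O(K\Delta L^{0.95})$ wedges in all are not $K$-clean. As $d_u\le\Delta$ on $W$, Lemma~\ref{lem:wedge} yields
\begin{equation}\label{eq:w3}
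\expec_TH\ge\frac1{4L}\sum_{u,z\in W:\,u\sim z}d_ud_z-O\big(\Delta^2/K+K\Delta^2L^{-0.05}+K\Delta\log L\big),
\end{equation}
where the sum is over ordered pairs. The error is $O(N^{2/3-0.005})$.

Consider the symmetric bilinear form
\[
b(f,f')=\sum_{u\sim z}f(u)f'(z)-\frac1L\Big(\sum_ud_uf(u)\Big)\Big(\sum_zd_zf'(z)\Big).
\]
By (T2), $|b(\mathbf1_U,\mathbf1_U)|\le L^{0.9}$ for all $U$. For $U\subseteq U'$, expanding $b(\mathbf1_{U'\setminus U},\mathbf1_{U'\setminus U})$ shows that $|b(\mathbf1_U,\mathbf1_{U'})|\le2L^{0.9}$. The function $f(u)=d_u\ind{u\in W}$ is a sum of at most $\Delta$ indicators of nested sets, so $|b(f,f)|\le2\Delta^2L^{0.9}$. Thus the main term in~\eqref{eq:w3} equals $Q^2/4+O(\Delta^2L^{-0.1})$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:upper}]
Put $s_0=N^{-0.1}$. We apply Lemma~\ref{lem:kraft} with
\[
\phi(s,k)=\ind{s\ge s_0}\big(\psi(y)+g(y)\big)+\ind{k\le N^{0.1}},\qquad y=\frac k{s\kappa}.
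\]
If $s<s_0$ or $y\notin[1,2\theta]$, then $\phi\le2\theta+2$, and these terms contribute at most $N^{o(1)}$ to $\sum_k\me^\phi/(\beta k)$. In the other terms $k\ge s_0\kappa>N^{0.1}$. Hence~\eqref{eq:riemann}, with $\kappa'=s\kappa$, gives
\begin{equation}\label{eq:W}
\int_0^1\sum_{k=1}^L\frac{\me^{\phi(s,k)}}{\beta k}\,\dd s\le\int\me^g\,\dd\mu+O(N^{0.44}).
\end{equation}

Now let $T$ be typical and simplicial, and write $y_u=k_u/(s_u\kappa)$. Given $s_u=s$, the variable $y_u$ has mean $d_u/\kappa$ and variance at most $d_u/(s\kappa^2)$. The expected contribution of $u$ from the terms of $\phi$ other than $\psi$ is therefore at least
\[
g(d_u/\kappa)-s_0-\frac{2\sqrt{d_u}}{\kappa}-\prob(k_u=0)+\prob(1\le k_u\le N^{0.1}).
\]
Here $\prob(k_u=0)=1/(d_u+1)$. This is at most $N^{-0.1}$ if $d_u>N^{0.1}$, and otherwise it is outweighed by the last term. By (T1) and the Cauchy--Schwarz inequality, these contributions sum to at least $\sum_ug(d_u/\kappa)-O(N^{0.6})$.

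Let $\Psi=\sum_u\ind{s_u\ge s_0}\psi(y_u)$. Inactive vertices contribute nothing to it, since $\psi(0)=0$. We claim that
\begin{equation}\label{eq:HPsi}
\expec_T[H+\Psi]\ge3a^2-O(N^{2/3-\delta}).
\end{equation}
If $p\ge N^{-0.005}$, this follows from Lemma~\ref{lem:H} and $\Psi\ge0$. Otherwise, use $\psi\ge0$ at the hubs and $\psi(y)\ge2\theta y-y^2$ elsewhere. As $2\theta L/\kappa=4a^2$ and $L/\kappa^2=a$, we obtain
\[
\expec_T\Psi\ge(1-s_0)\big(4a^2(1-p)-aQ\big)-a\log(1/s_0)\ge4a^2-aQ-O(N^{2/3-\delta}).
\]
Add the second bound of Lemma~\ref{lem:H}, and note that $Q^2/4-aQ\ge-a^2$. This proves~\eqref{eq:HPsi}. Inserting these estimates and~\eqref{eq:W} into Lemma~\ref{lem:kraft} proves the lemma.
\end{proof}

\subsection{Lower bound}
We set a few triangles aside, close admissible lists until few free sides remain, and then use the spare triangles to cap off the boundary. Put $\rho=N^{0.66}$ and $N_0=N-\lceil3\rho\rceil$. For a sequence $\mathbf k=(k_1,\dots,k_m)$ of positive integers, define
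\[
R_1=3N_0,\qquad R_{i+1}=R_i-2k_i,\qquad\kappa_i=\sqrt{R_i/a},\qquad y_i=k_i/\kappa_i .
\]
We call $\mathbf k$ a \emph{schedule} if $1\le y_i\le2\theta$ for all $i$, and $R_m>\rho\ge R_{m+1}$. In every schedule,
\begin{equation}\label{eq:small}
k_i\ge\kappa_i\ge N^{0.16},\qquad k_i/R_i\le2\theta/\sqrt{a\rho}\le N^{-0.49}.
\end{equation}
Comparing $k_i/\sqrt{R_i}$ with $\sqrt{R_i}-\sqrt{R_{i+1}}$, and $k_i/R_i$ with $\frac12\log(R_i/R_{i+1})$, gives
\begin{equation}\label{eq:sumy}
m\le\sum_iy_i\le\sqrt{aL}=\frac{2a^2}\theta,\qquad\sum_iy_i=\frac{2a^2}\theta\big(1+O(N^{-0.16})\big),\qquad\sum_i\frac{k_i}{R_i}=O(\log N).
\end{equation}
Put $Q(\mathbf k)=\sum_ik_i^2/R_i=a^{-1}\sum_iy_i^2$, which is at most $4a$. Let $\mathcal N(\mathbf k)$ be the number of ways to start from $N_0$ disjoint triangles and successively close admissible lists of lengths $k_1,\dots,k_m$.

\begin{lemma}\label{lem:greedy}
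Every schedule satisfies $\mathcal N(\mathbf k)\ge|\cG|\exp\big(-Q(\mathbf k)^2/4-O(N^{2/3-\delta})\big)$.
\end{lemma}
\begin{proof}
Put $\varepsilon=1/200$, $\eta=N^{-0.08}$ and $\ell_i=\sqrt{L/R_i}$. Let $c(C)$ be the number of corners of a fan $C$, and let $M_r=\sum_Cc(C)^r$. Call the tidy partial gluing present before step $i$ \emph{good} if
\begin{equation}\label{eq:good}
f_z\le N^\varepsilon\kappa_i\ \text{ for all interior }z,\qquad M_r\le N^{(3r-1)\varepsilon}R_i\ell_i^r\ \text{ for }2\le r\le20 .
\end{equation}
The initial state is good. A fan $C$ has $c(C)-1$ interior neighbours, so in a good state
\[
M_1=R_i+\sum_zf_z\le R_i+\sqrt{aL}\,N^\varepsilon\kappa_i\le N^{2\varepsilon}R_i\ell_i .
\]
That is, the second bound in~\eqref{eq:good} holds for $r=1$ as well. Its case $r=20$ gives $c(C)\le N^{3\varepsilon}L^{0.05}\ell_i$ for all $C$. Since $N^{4\varepsilon}L^{0.05}\ell_i\kappa_i\le N^{0.405}$, it follows from~\eqref{eq:small} that Lemma~\ref{lem:close} applies with $D=N^{0.405}$ and our choice of $\eta$.

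Close a uniformly random admissible list at each step, for as long as the state is good. Let $\cE_i$ be the event that the states before steps $1,\dots,i$ are all good.

\emph{Neighbours of an interior vertex.}
Let $f_j(i)$ be the value of $f_z$ before step $i$, where $z$ is the vertex created at step $j<i$. Then $f_j(j+1)=k_j$. By admissibility, step $l>j$ lowers $f_z$ by one if its list contains a fan adjacent to $z$, and leaves $f_z$ unchanged otherwise. The list contains at most one such fan. By Lemma~\ref{lem:close}(ii), it contains one with probability at least $(1-2\eta)k_lf_z/R_l$. Hence, for fixed $r\le600$,
\begin{equation}\label{eq:fmom}
\expec\big[(f_j(i))_r\mathbf1_{\cE_{i-1}}\big]\le k_j^r\prod_{j<l<i}\Big(1-(1-2\eta)\frac{rk_l}{R_l}\Big)\le(1+O(\eta\log N))(y_j\kappa_i)^r .
\end{equation}
In the last step we used~\eqref{eq:small} and $k_j\sqrt{R_i/R_j}=y_j\kappa_i$. Take $r=600$ and apply Markov's inequality. A union bound over the $N^{4/3+o(1)}$ pairs $(i,j)$ shows that the first condition in~\eqref{eq:good} stops the process with probability $O(1/N)$.

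\emph{Sizes of fans.}
Fix $2\le r\le20$. Step $l$ increases $M_r$ by at most
\[
\zeta_l=\sum_{j=1}^{k_l}\Big[\big(c(A_j)+c(B_{j+1})\big)^r-c(A_j)^r-c(B_{j+1})^r\Big]\ge0 .
\]
On $\cE_l$, Lemma~\ref{lem:close}(ii) bounds the conditional mean of $\zeta_l$ by
\[
\frac{k_l}{(1-\eta)^2R_l^2}\sum_{q=1}^{r-1}\binom rqM_qM_{r-q}=O\big(N^{(3r-2)\varepsilon}k_l\ell_l^r\big).
\]
As $r\ge2$, the quantity $R_i\ell_i^r$ is nondecreasing in $i$. So at every step reached by the process,
\[
\frac{M_r}{R_i\ell_i^r}\le1+\sum_l\frac{\zeta_l\mathbf1_{\cE_l}}{R_l\ell_l^r}.
\]
By~\eqref{eq:sumy}, the right-hand side has mean $O(N^{(3r-2)\varepsilon}\log N)$. Markov's inequality and the previous paragraph give
\begin{equation}\label{eq:Em}
\prob(\cE_m)=1-O(N^{-\varepsilon}\log N).
\end{equation}

\emph{Counting.}
Let $P_i$ and $Z_i$ be the values of $P$ and $Z$ at step $i$, and put $X=\sum_i\mathbf1_{\cE_i}k_i^2P_i/(2R_i^2)$. By~\eqref{eq:fmom} with $r=2$,
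\[
\expec X\le(1+O(\eta\log N))\sum_{j<i}\frac{y_i^2y_j^2}{2a^2}\le(1+O(\eta\log N))\frac{Q(\mathbf k)^2}4 .
\]
Together with~\eqref{eq:Em}, this gives $\expec[X\mid\cE_m]\le Q(\mathbf k)^2/4+O(N^{2/3-\delta})$. On $\cE_m$, Lemma~\ref{lem:close}(iii) shows that
\[
\sum_i\log Z_i\ge\sum_ik_i\log(\beta R_i)-(1+O(\eta))X-O(a+D\log N).
\]
Moreover $\prod_i(\beta R_i)^{k_i}\ge\prod_i\prod_{0\le j<k_i}\beta(R_i-2j)\ge|\cG|L^{-O(\rho)}$, and $\rho\log L=O(N^{2/3-\delta})$. Each outcome of the process has probability $\prod_iZ_i^{-1}$, so Jensen's inequality yields
\[
\mathcal N(\mathbf k)\ge\expec\Big[\mathbf1_{\cE_m}\prod_iZ_i\Big]\ge\prob(\cE_m)\exp\Big(\expec\Big[\sum_i\log Z_i\Bigm|\cE_m\Big]\Big).
\]
This is the required bound.
\end{proof}

\begin{lemma}\label{lem:lower}
The number of connected simplicial gluings is at least $|\cG|\exp(\nu-3a^2-O(N^{2/3-\delta}))$.
\end{lemma}
\begin{proof}
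Let $\mathcal P$ be the set of partial gluings of the first $N_0$ triangles that are obtained by closing admissible lists according to some schedule. Suppose that such a partial gluing has $m$ interior vertices. They can be ordered in $m!$ ways. Each order determines the lengths $k_i$, and leaves at most $\prod_i\beta k_i$ choices of lists. Therefore
\begin{equation}\label{eq:P}
|\mathcal P|\ge\sum_{\mathbf k}\frac{\mathcal N(\mathbf k)}{m!\prod_i\beta k_i}.
\end{equation}

To estimate the sum, generate a random schedule. As long as $R_i>\rho$, choose $k_i=k\in[\kappa_i,2\theta\kappa_i]$ with probability $\me^{\psi(k/\kappa_i)}/(\beta k\nu_i)$, where $\nu_i$ is the normalizing constant. By Lemma~\ref{lem:int} and~\eqref{eq:small}, the constant $\nu_i$ and the conditional means of $y_i$ and $y_i^2$ equal $\nu$, $2a^2/(\theta\nu)$ and $2a^2/\nu$, respectively, up to factors $1+O(N^{-0.15})$.

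We always have $m\le\sqrt{aL}$ and $y_i\le2\theta$. By Chebyshev's inequality for martingales, with probability at least $1/2$ both $\sum_iy_i$ and $\sum_iy_i^2$ are within $N^{0.4}$ of the sums of their conditional means. For these schedules,~\eqref{eq:sumy} implies that
\[
m=\nu\big(1+O(N^{-0.15})\big),\qquad\sum_iy_i^2=2a^2\big(1+O(N^{-0.15})\big).
\]
Up to errors $O(N^{0.52})$, we then have
\[
\log\frac{\prod_i\nu_i}{m!}=\nu,\qquad\sum_i\psi(y_i)=4a^2-2a^2=2a^2,\qquad\frac{Q(\mathbf k)^2}4=a^2 .
\]
Now $\prod_i(\beta k_i)^{-1}=\prob(\mathbf k)\prod_i\nu_i\me^{-\psi(y_i)}$. So~\eqref{eq:P} and Lemma~\ref{lem:greedy} give $|\mathcal P|\ge|\cG|\exp(\nu-3a^2-O(N^{2/3-\delta}))$.

It remains to complete each member of $\mathcal P$. It is tidy, its interior vertices have degree at least three, and it has at most $\rho$ free sides. By Lemma~\ref{lem:close}(i), each of its components has a boundary. Attach a cone with a new apex to each boundary cycle. This adds at most $\rho$ triangles and gives a closed simplicial surface with at most $\rho/3$ components.

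Join the components one at a time. To join two of them, remove one added triangle from each, and insert a tube of six triangles between the holes, respecting the orientations if $\beta=1$. At most $7\rho/3$ triangles have now been added. The total number of triangles is even and at most $N$. We bring it to exactly $N$ by repeatedly subdividing an added triangle into three. After labelling the added triangles, we have a connected simplicial gluing in $\cG$. The identifications among its first $N_0$ triangles are exactly those of the partial gluing, so different members of $\mathcal P$ give different gluings.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:count}]
Lemma~\ref{lem:upper} with $g=0$, together with Lemmas~\ref{lem:int} and~\ref{lem:typ}, bounds the probability of being simplicial by
\[
\exp\big(\nu-3a^2+O(N^{2/3-\delta})\big)+\exp(-N^{0.69}).
\]
The second term is negligible by~\eqref{eq:asy}. Lemma~\ref{lem:lower} gives the matching lower bound, already for connected simplicial gluings. Finally,~\eqref{eq:t} follows from~\eqref{eq:iso}, because Stirling's formula gives $|\cG|/((3\beta)^NN!)=N^{O(1)}(3\beta N/\me)^{N/2}$.
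\end{proof}

\section{Proof of Theorem~\ref{thm:vertices}}\label{sec:vertices}
\begin{proof}[Proof of Theorem~\ref{thm:vertices}]
Let $T$ be a uniform connected simplicial gluing. By Lemmas~\ref{lem:typ} and~\ref{lem:lower}, it fails to be typical with probability at most $\exp(-N^{0.68})$. Let $g:[0,\infty)\to[-1,1]$ be $1$-Lipschitz, and put
\[
G=\sum_ug(d_u/\kappa)-\int g\,\dd\mu,\qquad\lambda=N^{-\delta/2}.
\]
Apply Lemma~\ref{lem:upper} to $\pm\lambda g$, and divide by the bound of Lemma~\ref{lem:lower}. Since $\me^x\le1+x+x^2$ for $|x|\le1$, and $\int\dd\mu\le N^{2/3}$, we obtain
\[
\expec\big[\me^{\pm\lambda G}\ind{T\text{ typical}}\big]\le\exp\Big(\lambda^2\int\dd\mu+O(N^{2/3-\delta})\Big)=\exp\big(O(N^{2/3-\delta})\big).
\]
By Markov's inequality, there is an absolute constant $c_0$ such that
\begin{equation}\label{eq:conc}
\prob\big(|G|>c_0N^{2/3-\delta/2}\big)\le\exp(-N^{2/3-\delta}).
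\end{equation}
By~\eqref{eq:iso}, choosing a uniform isomorphism class instead multiplies probabilities by at most $12N$. So $G=O(N^{2/3-\delta/2})$ with high probability in that model too.

Taking $g=1$ proves~\eqref{eq:n}. Under the normalized measure $\mu/\int\dd\mu$, the density of $y$ is proportional to $\me^{-(y-\theta)^2}/y$ on $[1,2\theta]$. As $\theta\to\infty$, the law of $\sqrt2(y-\theta)$ therefore tends to the standard normal law. Apply~\eqref{eq:conc} to a suitable constant multiple of $y\mapsto f(\sqrt2(y-\theta))$, for each fixed bounded Lipschitz function $f$. Since $\theta\kappa=2a$, this shows that the empirical distribution of the numbers $\sqrt2(d_u-2a)/\kappa$ converges weakly, in probability, to the standard normal law. By~\eqref{eq:asy} and~\eqref{eq:n}, we have $\kappa/\sqrt2=(1+o(1))\sqrt n$ with high probability, and~\eqref{eq:gauss} follows.
\end{proof}

\section{Conclusion}\label{sec:conc}
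We have counted triangulated surfaces with $N$ triangles up to a factor $\exp(O(N^{2/3-\delta}))$, and found the number of vertices, the genus and the degree distribution of a typical one. The answer balances the cost of creating many vertices against the cost of avoiding double edges, and the two are comparable when the degrees are close to $\sqrt{2n\log n}$.

Several questions remain. An asymptotic equivalent for $t_\beta(N)$ would require lower-order terms in the probability of avoiding loops and double edges, which our estimates discard. We expect the number of vertices to have Gaussian fluctuations of order $\sqrt\nu$, but the error in Theorem~\ref{thm:vertices} is too large to show this. One can also forbid further short cycles. For flag triangulations, in which every $3$-cycle bounds a face, the heuristic of Section~\ref{sec:results} suggests $N^{3/4+o(1)}$ vertices.

\end{document}
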